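\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\rr}{\rightrightarrows}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\mathcal{LA}}
\newcommand{\vb}{\mathcal{VB}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\gr}{gr}

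\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A converse to the Morita invariance of the Lie 2-algebra\\ of sections of an $\mathcal{LA}$-groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ortiz and Waldron proved that Morita equivalent $\la$-groupoids have equivalent Lie 2-algebras of multiplicative sections. We prove a converse. If the base groupoid is proper and the anchor has transverse rank at least two, then the abstract Lie 2-algebra determines the algebra of invariant functions and its own module structure over that algebra, up to equivalence. If moreover the base presents a manifold, or an effective orbifold with singular locus of codimension at least three, then the Lie 2-algebra is a complete Morita invariant. No continuity is assumed, and the core anchor need not have constant rank. Examples show that properness cannot be omitted and that the constants two and three are both optimal. As an application, we classify the Lie 2-algebras of vector fields on $S^1$-gerbes.
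\end{abstract}

\tableofcontents

\section{Introduction}

Mackenzie's $\la$-groupoids \cite{Mac} serve as models for Lie algebroids over differentiable stacks. Ortiz and Waldron \cite{OW} attached to every $\la$-groupoid $\V$ a strict Lie 2-algebra $C^\bullet_{mult}(\V)$ of multiplicative sections, and proved that its class in the derived category of Lie 2-algebras is a Morita invariant. For tangent groupoids this was found independently by Berwick-Evans and Lerman \cite{BEL}. The invariance theorem has since been extended to polyvector fields \cite{BCLX} and to quasi $\la$-groupoids \cite{AC}, and a smaller model is available when the core anchor is injective \cite{MV}.

All of these results pass from geometry to algebra. In this paper we ask when one can go back. The multiplicative sections form a module over the invariant functions on the base groupoid, so for $\la$-groupoids $\V$ over $\G$ and $\V'$ over $\G'$ there are three statements to compare:
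\begin{itemize}
\item[(a)] $\V$ and $\V'$ are Morita equivalent;
\item[(b)] $C^\bullet_{mult}(\V)$ and $C^\bullet_{mult}(\V')$ are \emph{linearly} equivalent, that is, equivalent in a way which respects anchors and module structures (Definition \ref{def:linear});
\item[(c)] $C^\bullet_{mult}(\V)$ and $C^\bullet_{mult}(\V')$ are isomorphic in the derived category of Lie 2-algebras.
\end{itemize}
The theorem of \cite{OW} is (a)$\Rightarrow$(c), and its proof gives (a)$\Rightarrow$(b)$\Rightarrow$(c). We reverse both arrows. Theorem \ref{thm:linear} states that (c)$\Rightarrow$(b) if $\G,\G'$ are proper and $\V,\V'$ have transverse rank at least two. Theorem \ref{thm:geometric} states that (b)$\Rightarrow$(a) if $\G,\G'$ present effective orbifolds with singular locus of codimension at least three. Together they give our main result, Theorem \ref{thm:main}: under these hypotheses \emph{the Lie 2-algebra of sections is a complete Morita invariant}.

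The unrestricted converse is false, and the numerical hypotheses are the best possible. The implication (c)$\Rightarrow$(b) fails in rank one, already over the circle (Example \ref{ex:circle}), and it fails for non-proper groupoids (Example \ref{ex:nonproper}). The implication (b)$\Rightarrow$(a) fails in codimension two (Example \ref{ex:codim}). For groupoids with isotropy of positive dimension we prove only (c)$\Rightarrow$(b).

The closest earlier results are the descendants of the theorem of Shanks and Pursell \cite{SP}, by which a manifold is determined by its Lie algebra of vector fields. Grabowska and Grabowski \cite{GG} recover the base of a Lie algebroid with nowhere vanishing anchor from its Lie algebra of sections. Grabowski, Kotov and Poncin \cite{GKP} study isomorphisms for Atiyah algebroids, where divergence terms appear. Section \ref{sec:functions} follows this tradition and is only preparatory. A Lie 2-algebra is not determined by its cohomology, as it also has a Postnikov class in degree three, and the real difficulty is to show that no information in this class is lost when linearity is forgotten.

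We reduce this problem to a vanishing theorem for central extensions (Theorem \ref{thm:central}). Its proof uses the Euler field argument of Gelfand--Fuks theory \cite{Fuks} together with finite difference operators similar to those of Billig and Futorny \cite{BF}. Related computations for full algebras of vector fields are found in \cite{DWL,Fuks,Skr}. The vanishing theorem lets us turn an arbitrary butterfly, in the sense of Noohi \cite{Noohi}, into a linear one. From the linear butterfly we then build a finite dimensional $\la$-groupoid with Morita maps to $\V$ and $\V'$.

Section \ref{sec:prelim} fixes notation and describes the linear structure on multiplicative sections. In Section \ref{sec:functions} we recover the invariant functions, and in Section \ref{sec:central} we prove the vanishing theorem. Sections \ref{sec:linear} and \ref{sec:converse} contain the proofs of (c)$\Rightarrow$(b) and (b)$\Rightarrow$(a). Section \ref{sec:applications} treats gerbes and the three counterexamples. Two technical results are postponed to the Appendix.

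\section{Preliminaries}\label{sec:prelim}

Manifolds are Hausdorff and second countable. Lie algebras carry no topology. Unadorned tensor products are taken over $\R$.

\subsection{Lie--Rinehart algebras}

Let $R$ be a commutative $\R$-algebra. A \textbf{Lie--Rinehart algebra} over $R$ is a real Lie algebra and $R$-module $P$, with an $R$-linear Lie algebra morphism $P\to\mathrm{Der}(R)$, the anchor, such that $[a,fb]=f[a,b]+a(f)b$. A \textbf{$P$-module} is an $R$-module with a representation $\nabla$ of $P$ such that $\nabla_{fa}=f\nabla_a$ and $\nabla_a(fm)=f\nabla_am+a(f)m$.

We say that $P$ has \textbf{rank at least $r$} if the $r\times r$ determinants $\det(a_i(f_j))$ generate the unit ideal of $R$. If $r\geq1$, there are then finitely many $a_i\in P$ and $f_i\in R$ with
\begin{equation}\label{eq:one}
\textstyle\sum_i a_i(f_i)=1.
\end{equation}
The expression
\begin{equation}\label{eq:sigma}
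\sigma_f(a,b):=[a,fb]-[fa,b]=a(f)b+b(f)a
\end{equation}
is $R$-bilinear in $(a,b)$, and $\sigma_f(a,a(f)b-\frac12b(f)a)=a(f)^2b$. The squares $a_i(f_i)^2$ generate the unit ideal, so
\begin{equation}\label{eq:span}
\textstyle P=\sum_i\sigma_{f_i}(a_i,P).
\end{equation}
A \textbf{divergence} on $P$ is a linear map $\dv:P\to R$ which vanishes on the kernel of the anchor and satisfies
\[
\dv(fa)=f\dv a+a(f),\qquad \dv[a,b]=a(\dv b)-b(\dv a).
\]

\subsection{Crossed modules and butterflies}\label{subsec:butterflies}

As in \cite{OW}, we regard a Lie 2-algebra as a crossed module $\delta:\fc\to L$, with action denoted by $D$. We write $K=\ker\delta$ and $\fa=\mathrm{coker}\,\delta$. The crossed module is \textbf{$R$-linear} if $L$ is a Lie--Rinehart algebra over $R$, $\fc$ is an $L$-module, $\delta$ is $R$-linear and the anchor vanishes on $\delta\fc$. In that case $\fa$ is a Lie--Rinehart algebra and $K$ is an $\fa$-module.

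By a \textbf{butterfly} between $\fc\to L$ and $\fc'\to L'$ we always mean an invertible one. This is a Lie algebra $B$ containing $\fc$ and $\fc'$, with surjective morphisms $p:B\to L$ and $p':B\to L'$ such that
\[
\ker p=\fc',\quad \ker p'=\fc,\quad p|_{\fc}=\delta,\quad p'|_{\fc'}=\delta',\quad [b,c]=D_{pb}c,\quad [b,c']=D_{p'b}c'.
\]
The ideals $\fc$ and $\fc'$ commute, $K=\fc\cap\fc'=K'$, and $[pb]\mapsto[p'b]$ is an isomorphism $\fa\to\fa'$. Two crossed modules are isomorphic in the derived category if and only if there is a butterfly between them \cite{Noohi}.

\begin{definition}\label{def:linear}
A butterfly between $R$-linear crossed modules is \textbf{linear} if $B$ is a Lie--Rinehart algebra, the two inclusions are $R$-linear, and $p,p'$ are $R$-linear and preserve anchors. An $R$-linear and an $R'$-linear crossed module are \textbf{linearly equivalent} if there is a linear butterfly between them after $R$ is identified with $R'$ by some algebra isomorphism.
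\end{definition}

The standard operations of \cite{Noohi} preserve linearity. A quasi-isomorphism $(f_1,f_0)$ gives the butterfly $\fc'\rtimes L$, in which $c\in\fc$ is embedded as $(-f_1c,\delta c)$. Butterflies can be reversed, and they compose as $(B\times_{L'}B')/\fc'$. A butterfly gives a span of quasi-isomorphisms with apex $\fc\times\fc'\to B$. Hence linear equivalence is the relation generated by linear, anchor preserving quasi-isomorphisms.

Suppose that $\fa$ is a projective $R$-module. Choose an $R$-linear section $s:\fa\to L$ and an alternating $R$-bilinear map $\beta:\fa\times\fa\to\fc$ with $\delta\beta(a,b)=[sa,sb]-s[a,b]$. Then
\begin{equation}\label{eq:postnikov}
(a,b,c)\longmapsto\textstyle\sum_{cyc}\big(D_{sa}\beta(b,c)-\beta([a,b],c)\big)
\end{equation}
is an $R$-multilinear cocycle with values in $K$. Its class $k\in H^3_R(\fa;K)$, the \textbf{Postnikov class}, is independent of choices and natural, so it is preserved by linear equivalences. The Lie algebra $\fa$, its module $K$ and the image of $k$ in Chevalley--Eilenberg cohomology determine the crossed module in the derived category \cite{BC}. We use $k$ only in Section \ref{sec:applications}.

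\subsection{Sections of $\la$-groupoids}

Let $\V\rr E$ be an $\la$-groupoid over $\G\rr M$ with core $C$. We put
\[
R=C^\infty(M)^{\G},\qquad L=\Gamma_{mult}(\V),\qquad \fc=\Gamma(C),
\]
and use primes for a second $\la$-groupoid $\V'$. The crossed module $C^\bullet_{mult}(\V)$ of \cite[Theorem 7.1]{OW} is $\delta:\fc\to L$, where $\delta c=c^r-c^l$ and $(D_Xc)^r=[X,c^r]$. An $\la$-Morita map is a morphism of $\la$-groupoids which is a weak equivalence of Lie groupoids, and a Morita equivalence is a span of such maps.

If $X\in L$ covers $e\in\Gamma(E)$, we write $X(f)=\rho_E(e)f$ for $f\in C^\infty(M)$. Then $D_X(fc)=fD_Xc+X(f)c$. The vector field $\rho_\V(X)$ is both $s$- and $t$-related to $\rho_E(e)$, so $X(R)\subseteq R$.

\begin{proposition}\label{prop:easy}
The crossed module $C^\bullet_{mult}(\V)$ is $R$-linear. Morita equivalent $\la$-groupoids have linearly equivalent crossed modules.
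\end{proposition}

\begin{proof}
An element $f\in R$ acts on $L$ by multiplication by $s^*f=t^*f$. This function is killed by the anchors of $c^r$ and $c^l$, so the axioms follow from the Leibniz rule in $\V$. A Morita map identifies the algebras of invariant functions by pullback. The zig-zag in the proof of \cite[Theorem 7.4]{OW} consists of inclusions and projections of projectable sections. These maps are linear and preserve anchors.
\end{proof}

\begin{definition}
The \textbf{transverse rank} of $\V$ at $m\in M$ is the rank of the pairing $L\times R\to\R$, $(X,f)\mapsto X(f)(m)$. We say that $\V$ has transverse rank at least two if this is so at every point.
\end{definition}

For instance, if $\G$ is the groupoid of a surjective submersion $q$, the transverse rank is the rank of $Tq\circ\rho_E$.

\begin{lemma}\label{lem:proper}
Let $\G$ be proper. Then $L$ has a divergence. If $\V$ has transverse rank at least two, then $L$ has rank at least two.
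\end{lemma}

\begin{proof}
We use the following facts \cite{CM2,Wei}, in which $A$ is the Lie algebroid of $\G$. Consider densities $\varrho$ on $A$ whose support meets the saturation of each compact set in a compact set. Integration along source fibres gives a function $I(\varrho)\in R$, and there is such a density $\varrho_0\geq0$ with $I(\varrho_0)=1$. The line bundle $|\det A|\otimes|\det T^*M|$ has a positive invariant section $\nu$. If $\varrho$ has compact support, Fubini's theorem on $\G$ gives $\int_M\varrho\nu=\int_MI(\varrho)\varrho_0\nu$.

For $f\in R$ with compact support in $M/\G$, put $\mu(f)=\int_Mf\varrho_0\nu$. For $X\in L$, write the Lie derivative of $\varrho_0\nu$ along $X$ as $\varrho_X\nu$, and put $\dv X=I(\varrho_X)$. Integration by parts gives
\[
\mu(Xf)=-\textstyle\int_Mf\varrho_X\nu=-\mu(f\dv X).
\]
This identity characterises $\dv X$, because every orbit meets $\{\varrho_0>0\}$. The three properties of a divergence follow from it.

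The space $M/\G$ has partitions of unity in $R$. It is locally semialgebraic of dimension at most $\dim M$ \cite{CM1}, so its covering dimension is finite. It therefore has a locally finite open cover $\{U_\alpha\}$, made of finitely many families of pairwise disjoint sets, such that some $2\times2$ determinant $\det(X^\alpha_i(f^\alpha_j))$ has no zero on $U_\alpha$. Choose $\chi_\alpha\in R$ supported in $U_\alpha$ and equal to $1$ on the corresponding member of a shrunken open cover. Summing $\chi_\alpha X_i^\alpha$ and $\chi_\alpha f_j^\alpha$ over each family, we obtain finitely many determinants without a common zero. The sum of their squares is invertible.
\end{proof}

\section{Recovering the invariant functions}\label{sec:functions}

\subsection{The diagonal ideal}

Let $P$ be a Lie--Rinehart algebra over $R$. Then $R\otimes P$ is a Lie--Rinehart algebra over the first factor, with bracket
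\[
[f\otimes a,g\otimes b]=fg\otimes[a,b]+fa(g)\otimes b-gb(f)\otimes a,
\]
and multiplication $R\otimes P\to P$ is a morphism. Likewise, a $P$-module $\cM$ gives an $(R\otimes P)$-module $R\otimes\cM$. Set
\[
N(\cM)=\ker(R\otimes\cM\to\cM),\qquad \Delta f=1\otimes f-f\otimes1\in R\otimes R.
\]
The elements $\Delta f$ generate the diagonal ideal $J\subseteq R\otimes R$. Writing $m$ for $1\otimes m$, the elements $\Delta f\,m$ span $N(\cM)$. The ideal $N=N(P)$ has zero anchor, so it is a Lie algebra over $R$. If $P$ acts on the second factor of $R\otimes R$, then for $u,v\in J$ we have
\begin{equation}\label{eq:N}
(ua)\cdot(vm)=u\,a(v)m+uv\nabla_am,\qquad [ua,vb]=u\,a(v)b-v\,b(u)a+uv[a,b].
\end{equation}

\begin{lemma}\label{lem:N}
Assume \eqref{eq:one} and put $\varepsilon=\sum_i\Delta f_i\,a_i\in N$.
\begin{enumerate}
\item $N\cdot N(\cM)=N(\cM)$ for every $P$-module $\cM$.
\item $N=[N,N]\oplus R\varepsilon$, the module $R\varepsilon$ is free, and $\Delta f\,a\equiv a(f)\varepsilon$ modulo $[N,N]$.
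\item $\varepsilon$ is central in $(R\otimes P)/[N,N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $u,v\in J$ we have $uvm=\sum_i\big((ua_i)\cdot(v\Delta f_i\,m)-(u\Delta f_i\,a_i)\cdot(vm)\big)$. Modulo elements of this form, $um\equiv\sum_i(ua_i)\cdot(\Delta f_i\,m)$.

2. We have $[ua,v(fb)]-[u(fa),vb]=uv\,\sigma_f(a,b)$, so $J^2(R\otimes P)\subseteq[N,N]$ by \eqref{eq:span}. Modulo $J^2(R\otimes P)$, formula \eqref{eq:N} gives $\sum_i[\Delta f\,a_i,\Delta f_i\,a]\equiv\Delta f\,a-a(f)\varepsilon$. Hence $N=[N,N]+R\varepsilon$. Define $\tau:N\to R$ by $\tau(\sum g_j\otimes b_j)=-\sum b_j(g_j)$. This map is $R$-linear, $\tau(\varepsilon)=1$, and $\tau[y,n]=y(\tau n)$ for $y\in R\otimes P$. So $\tau$ kills $[N,N]$, and $\ker\tau=[N,N]$.

3. We have $\tau[y,\varepsilon]=y(1)=0$.
\end{proof}

\subsection{Isomorphisms in cohomology}

\begin{lemma}\label{lem:modules}
Let $\fa,\fa'$ be Lie--Rinehart algebras over $R$ of rank at least one, and let $\Phi:\fa\to\fa'$ be an anchor preserving isomorphism of real Lie algebras. Then every $\Phi$-equivariant linear bijection from an $\fa$-module to an $\fa'$-module is $R$-linear.
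\end{lemma}

\begin{proof}
Identify the two modules and let $m_f,m'_f$ be the two multiplication operators. Expanding $[\nabla_{ga},m'_f]=m'_{ga(f)}$ gives
\begin{equation}\label{eq:mm}
[m_g,m'_f]\nabla_a=(m'_g-m_g)m'_{a(f)}.
\end{equation}
Replacing $a$ by $\Phi^{-1}(h\Phi a)$ gives $[m_g,m'_f]m'_h\nabla_a=(m'_g-m_g)m'_{ha(f)}$. Subtract this from \eqref{eq:mm} multiplied on the right by $m'_h$. We get $[m_g,m'_f]m'_{a(h)}=0$, so $[m_g,m'_f]=0$ by \eqref{eq:one}. Now \eqref{eq:mm} and \eqref{eq:one} give $m'_g=m_g$.
\end{proof}

The construction of $\psi$ in the next proof is the argument of \cite{GG}.

\begin{proposition}\label{prop:SP}
Let $\V,\V'$ be $\la$-groupoids such that $L,L'$ have rank at least one, and let $\Phi:\fa\to\fa'$ be a Lie algebra isomorphism. There is an algebra isomorphism $\psi:R\to R'$ such that, once $R$ and $R'$ are identified by $\psi$, the map $\Phi$ preserves anchors and
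\begin{equation}\label{eq:z}
\Phi(fa)=f\Phi(a)+a(f)z
\end{equation}
for some $z\in\fa'$ with zero anchor.
\end{proposition}

\begin{proof}
For an ideal $\fm\subset R$ of codimension one, let $\fa_\fm=\{a: a(R)\subseteq\fm\}$. This is a subalgebra containing $\fm\fa$. By \eqref{eq:one} it is proper, and $\fa_{\fm_1}\subseteq\fa_{\fm_2}$ forces $\fm_1=\fm_2$.

Let $\fb\subset\fa$ be any proper subalgebra of finite codimension. The kernel $\fb_1$ of its action on $\fa/\fb$ also has finite codimension. If all $fa_i$ and $ff_ia_i$ lie in $\fb_1$, then $f\fa\subseteq\fb$ by \eqref{eq:sigma} and \eqref{eq:span}. Thus $I=\{f:f\fa\subseteq\fb\}$ is a proper ideal of finite codimension, and it is $\fb$-stable by the Leibniz rule. Derivations of the finite dimensional algebra $R/I$ take values in its nilradical. So $\fb(R)\subseteq\fm$ for any maximal ideal $\fm\supseteq I$, and $R/\fm=\R$ because every $1+f^2$ is invertible.

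Let $\Sigma$ be the set of those $\fm$ for which $\fa_\fm$ has finite codimension. It contains the ideals of points of $M$, so $R$ is an algebra of functions on $\Sigma$. We have shown that the $\fa_\fm$, $\fm\in\Sigma$, are exactly the maximal proper subalgebras of finite codimension. Hence $\Phi(\fa_\fm)=\fa'_{\fm'}$ defines a bijection $\Sigma\to\Sigma'$. Since $fa-f(\fm)a\in\fa_\fm$, we have
\begin{equation}\label{eq:points}
\Phi(fa)(g)(\fm')=f(\fm)\,\Phi(a)(g)(\fm')\qquad(g\in R').
\end{equation}
Choose $b_j,g_j$ with $\sum\Phi(b_j)(g_j)=1$. Then $\psi(f)=\sum\Phi(fb_j)(g_j)$ satisfies $\psi(f)(\fm')=f(\fm)$. By symmetry $\psi$ is an isomorphism, and we use it to identify $R$ with $R'$. By \eqref{eq:points}, the derivation defined by $\Phi(a)$ depends $R$-linearly on $a$. Applying $\Phi$ to the Leibniz rule now gives $\big(\Phi(a)(f)-a(f)\big)\Phi(b)(g)=0$, so $\Phi$ preserves anchors.

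Let $\fg,\fg'$ be the kernels of the anchors. By Lemma \ref{lem:modules}, $\Phi:\fg\to\fg'$ is $R$-linear. So $[\Phi(fa),\Phi c]=\Phi(f[a,c])=[f\Phi a,\Phi c]$ for $c\in\fg$, which says that $\Phi(fa)-f\Phi(a)$ is central in $\fg'$. The morphism $R\otimes\fa\to\fa'$, $f\otimes a\mapsto f\Phi(a)$, therefore maps $N(\fa)$ into an abelian subalgebra. Let $z$ be the image of $\varepsilon$ and apply Lemma \ref{lem:N}.
\end{proof}

\section{Central extensions}\label{sec:central}

In this section we show that $N(P)$ has no non-trivial central extensions of the relevant kind when $P$ has rank at least two.

\subsection{Cocycles along a flat ideal}

\begin{lemma}\label{lem:deep}
Let $Q$ be a Lie--Rinehart algebra over $S$ which has rank at least two and is free as a module. Let $\fj\subseteq I$ be ideals of $S$, with $\fj$ a flat module, and put $\fn=IQ$. Every real valued $2$-cocycle $\omega$ on $\fn$ is cohomologous to one which vanishes on $\fn\times\fj^{14}Q$.
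\end{lemma}

\begin{proof}
Put $Q_n=\fj^nQ$. Then $[\fn,Q_n]\subseteq Q_{n-1}$ and $[Q_1,Q_n]\subseteq Q_n$. Flatness gives $\fj^m\otimes_S\fj^n=\fj^{m+n}$. We regard $\omega$ and the bracket $\br$ as linear maps on the $(S\otimes S)$-module $\fn\otimes\fn$. Let $J$ be the diagonal ideal of $S\otimes S$, let $\Omega=J/J^2$, and let $dy$ be the class of $\Delta y$. We have $\br(\Delta y\,a\otimes b)=\sigma_y(a,b)$, so $\br$ vanishes on $J^2(\fn\otimes\fn)$.

If $\mathcal L_c$ is the diagonal action of $c\in\fn$, the cocycle identity reads
\begin{equation}\label{eq:cocycle}
\omega(\mathcal L_cw)=\omega(c,\br w).
\end{equation}
For $x\in S$ put $T_{x,c}=\mathcal L_c\circ(x\otimes1)-\mathcal L_{xc}$. By \eqref{eq:cocycle}, $\omega\circ T_{x,c}$ vanishes on $J^2(\fn\otimes\fn)$. The Leibniz rule gives
\begin{align}
T_{x,c}(a\otimes b)&=\sigma_x(c,a)\otimes b+a\otimes b(x)c-\Delta x\,(a\otimes[c,b]),\label{eq:T1}\\
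T_{x,c}(\Delta y\,w)&=\Delta y\,T_{x,c}w-(1\otimes c(y))\,\Delta x\,w.\label{eq:T2}
\end{align}

\emph{Step 1: $\omega$ vanishes on $J^4(Q_2\otimes Q_2)$.} Consider
\[
T=T_{x,yzc}-T_{x,yc}\circ(1\otimes z)-T_{x,zc}\circ(1\otimes y)+T_{x,c}\circ(1\otimes yz).
\]
The second term of \eqref{eq:T1} cancels in this sum. So does the third, because $\br(\Delta y\Delta z\,c\otimes b)=0$. Thus $T(a\otimes b)=\Delta y\Delta z\,\sigma_x(c,a)\otimes b$, and $T$ is $(S\otimes S)$-linear. Now $\omega\circ T$ vanishes on $J^2(\fn\otimes\fn)$, and by \eqref{eq:span} the $\sigma_x(c,a)$ with $a,c\in Q_1$ span $Q_2$. The claim follows.

\emph{Step 2: $\omega$ vanishes on $J^2(Q_4\otimes Q_4)$.} Suppose that $\omega$ vanishes on $J^{m+1}(Q_n\otimes Q_n)$. Its restriction to $J^m(Q_n\otimes Q_n)$ then defines a linear form $\omega_m$ on
\[
\Sym^m_S\Omega\otimes_SQ_n\otimes_SQ_n=\fj^{2n}\otimes_S\Theta_m,\qquad\Theta_m:=\Sym^m_S\Omega\otimes_SQ\otimes_SQ.
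\]
For $c\in Q$, let $\theta_{x,c}$ be the endomorphism of $\Theta_m$ which is the sum of the scalar $c(x)$ and the derivation given by $dy\mapsto-c(y)dx$ on $\Omega$ and by $a\mapsto a(x)c$ on $Q$. By \eqref{eq:T1} and \eqref{eq:T2}, for $u\in\fj$ the operator $T_{x,uc}$ acts as $u\theta_{x,c}$ modulo $J^{m+1}(Q_n\otimes Q_n)$. The images of the $\theta_{x,c}$ span $\Theta_m$, by Lemma \ref{lem:linalg}. So if $m\geq2$, then $\omega_m$ vanishes on the image of $\fj^{2n+1}\otimes_S\Theta_m$, and $\omega$ vanishes on $J^m(Q_{n+1}\otimes Q_{n+1})$. Apply this with $(m,n)=(3,2)$ and then $(2,3)$.

\emph{Step 3: construction of a primitive.} For $a,b\in Q_4$, the form $\omega_1(dy\otimes a\otimes b)=\omega(a,yb)-\omega(ya,b)$ is symmetric in $a$ and $b$. So $\omega_1$ is defined on $\fj^8\otimes_S\Omega\otimes_S\Sym_S^2Q$. For $a,b,c\in Q_4$ we compute $\omega(T_{x,c}(\Delta y\,a\otimes b))$ once by \eqref{eq:T1} and \eqref{eq:T2}, and once by \eqref{eq:cocycle}. This gives
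\[
\omega_1\big(dy\otimes\iota_x(abc)\big)-\omega_1\big(dx\otimes c(y)ab\big)=\omega_1\big(dx\otimes c\,\sigma_y(a,b)\big),
\]
where $\iota_x$ is the derivation of $\Sym_SQ$ with $\iota_xa=a(x)$. In other words, $\omega_1$ kills $dy\otimes\iota_x(abc)-dx\otimes\iota_y(abc)$. Tensor the exact sequence of Lemma \ref{lem:linalg} with $\fj^{12}$. We obtain a linear form $\lambda$ on $Q_{12}$ such that $\omega=\lambda\circ\br$ on $J(Q_6\otimes Q_6)$.

If $c\in\fn$ and $w\in J(Q_7\otimes Q_7)$, then $\mathcal L_cw\in J(Q_6\otimes Q_6)$. Hence $\omega(c,\br w)=\lambda[c,\br w]$ by \eqref{eq:cocycle}. The elements $\br w$ span $Q_{14}$. Extend $\lambda$ linearly to $\fn$ and replace $\omega$ by $\omega-\lambda\circ\br$.
\end{proof}

\subsection{Sections vanishing at a point}

For the rest of this section $R=C^\infty(M)^\G$, where $\G$ is any Lie groupoid.

\begin{proposition}\label{prop:point}
Let $Q$ be a Lie--Rinehart algebra over $R$ which has rank at least two and is free as a module. If $\fm\subset R$ is the ideal of a point $m\in M$, then $H^2(\fm Q;\R)=0$.
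\end{proposition}

\begin{proof}
Let $\omega$ be a cocycle. We first localise. Let $\fj$ be the ideal of those $f\in R$ with $fg=0$ for some $g\in R$ such that $g(m)=1$. If $\chi\in C^\infty(\R)$ has $\chi(0)=1$ and vanishes near $1$, then $\chi(g)\in\fj$ and $\chi(g)f=f$. So $\fj$ is a pure ideal. In particular it is flat and idempotent, and hence stable under derivations. By Lemma \ref{lem:deep} we may assume that $\omega$ descends to $\fm Q/\fj Q$. From now on $Q$ denotes $Q/\fj Q$, a Lie--Rinehart algebra over $S=R/\fj$, and $\fn=\fm Q$.

The ring $S$ is reduced. It is also local: if $g(m)=1$ and $\chi(t)=1/t$ near $1$, then $\chi(g)$ is inverse to $g$ in $S$. By \eqref{eq:one} there are therefore $x\in\fm S$ and $\xi\in Q$ with $\xi(x)=1$. If $xu=0$, then $u=-x\xi(u)$, so $u^2=0$ and $u=0$. Thus $xS$ is a free module. By Lemma \ref{lem:deep} again, we may assume that
\begin{equation}\label{eq:deep}
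\omega(\fn,x^{14}Q)=0.
\end{equation}

Write $Q=S\xi\oplus Q'$, where $Q'=\{a:a(x)=0\}$. Then $Q'$ is a subalgebra normalised by $\xi$. It is free, being projective over a local ring. Filter the Lie algebra $Q$ by $F^{-1}=Q$ and $F^j=x^{j+1}S\xi\oplus x^jQ'$ for $j\geq0$. Put $A=S/xS=\R\oplus\bar\fm$, where $\bar\fm$ is the maximal ideal, and write $Q'/xQ'=A\otimes P_0$ with $P_0$ a real vector space. For $u\in A$ and $a\in A\otimes P_0$, let $e_j(u)$ and $a_j$ be the classes of $x^{j+1}u\xi$ and $x^ja$ in $\gr_jQ$. Then
\[
[e_i(u),e_j(v)]=(j-i)e_{i+j}(uv),\qquad[e_i(u),a_j]=j(ua)_{i+j}-e_{i+j}(a(u)).
\]
The associated graded algebra $\fg=\gr\fn$ has
\[
\fg_{-1}=e_{-1}(\bar\fm),\qquad\fg_0=e_0(A)\oplus(\bar\fm\otimes P_0)_0,\qquad\fg_j=\gr_jQ\quad(j\geq1).
\]

We claim that $H_2(\fg)=0$. The grading is given by the inner derivation $\mathrm{ad}\,e_0(1)$, so it suffices to show that every cocycle $\eta$ of degree zero is a coboundary. Below, $u,v\in\bar\fm$ and $p\in P_0$. The brackets
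\[
[e_{-1}(u),e_1(1)]=2e_0(u),\qquad[e_{-1}(u),p_1]=(up)_0-e_0(p(u))
\]
embed $\bar\fm\oplus(\bar\fm\otimes P_0)$ in $\fg_0$ as a complement of $\R e_0(1)$. After subtracting a coboundary we may therefore assume that $\eta(e_{-1}(u),e_1(1))=\eta(e_{-1}(u),p_1)=0$. We apply the identity $\eta(c,[a,b])=\eta([c,a],b)+\eta(a,[c,b])$ to four triples $(c,a,b)$.
\begin{itemize}
\item[i)] The triple $(e_{-1}(u),e_{-1}(v),e_2(1))$ shows that $\eta(e_{-1}(u),e_1(v))$ is symmetric in $u,v$.
\item[ii)] The triple $(e_0(w),e_{-1}(u),e_1(1))$, with $w\in A$, gives $\eta(e_{-1}(u),e_1(w))=2\eta(e_0(w),e_0(u))$. For $w\in\bar\fm$ this is skew, hence zero by i). For $w=1$ it is zero by assumption. So $\eta$ vanishes on $e_{-1}(\bar\fm)\times e_1(A)$ and on $e_0(A)\times e_0(A)$.
\item[iii)] The triple $((up)_0,e_{-1}(v),e_1(1))$ gives $\eta((up)_0,e_0(v))=0$.
\item[iv)] The triple $(e_0(v),e_{-1}(u),p_1)$, together with ii) and iii), gives $\eta(e_{-1}(u),(vp)_1)=0$.
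\end{itemize}
Thus $\eta(\fg_{-1},\fg_1)=0$, and the cocycle identity gives $\eta(\fg_0,[\fg_{-1},\fg_1])=0$. Since $[\fg_{-1},\fg_1]$ has codimension at most one in $\fg_0$, we get $\eta=0$. This proves the claim.

The leading term of a $2$-cycle of $\fn$ is a cycle of $\fg$, and hence a boundary. So every $2$-cycle is homologous to one of higher filtration, and after finitely many steps to one of filtration at least $28$. On such a cycle $\omega$ vanishes by \eqref{eq:deep}. Therefore $\omega$ vanishes on all cycles and is a coboundary.
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}\label{thm:central}
Let $P$ be a Lie--Rinehart algebra over $R$ of rank at least two, and let $K$ be an $R$-submodule of the sections of a vector bundle over $M$. For every central extension $0\to K\to\widehat N\to N(P)\to0$ of Lie algebras over $R$, we have $[\widehat N,\widehat N]\cap K=0$.
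\end{theorem}

\begin{proof}
The Lie--Rinehart algebra $Q=R\otimes P$ is a free module and has rank at least two. Let $\mathfrak r$ be the kernel of $Q\to P$. Then $N(Q)\to N(P)$ is surjective, and its kernel is $N(\mathfrak r)=[N(Q),N(\mathfrak r)]$ by Lemma \ref{lem:N}. The module $N(Q)$ is projective, so this surjection lifts to an $R$-linear map $s:N(Q)\to\widehat N$. The map $\omega(n,n')=[sn,sn']-s[n,n']$ is an $R$-bilinear cocycle with values in $K$.

Write $k\in[\widehat N,\widehat N]\cap K$ as $\sum[sn_i,sn'_i]$. Then $\sum[n_i,n_i']\in N(\mathfrak r)$. Adding pairs with $n'_i\in N(\mathfrak r)$ does not change $k$, so we may assume that $\sum[n_i,n'_i]=0$. Then $k=\sum\omega(n_i,n'_i)$. Evaluate at a point with ideal $\fm$ and pair with a covector. This turns $\omega$ into a real cocycle on $N(Q)/\fm N(Q)=\fm Q$, which vanishes on cycles by Proposition \ref{prop:point}. Hence $k=0$.
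\end{proof}

\section{Linearisation of butterflies}\label{sec:linear}

\begin{theorem}\label{thm:linear}
Let $\V$ and $\V'$ be $\la$-groupoids of transverse rank at least two over proper Lie groupoids. If $C^\bullet_{mult}(\V)$ and $C^\bullet_{mult}(\V')$ are isomorphic in the derived category of Lie 2-algebras, then they are linearly equivalent.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:proper}, $L$ and $L'$ have rank at least two, and $L$ has a divergence. Let $B$ be a butterfly and $\Phi:\fa\to\fa'$ the induced isomorphism. Identify $R$ with $R'$, and take $z$, as in Proposition \ref{prop:SP}. Then $B$ acts on $R$, through $p$ or equally through $p'$. By Lemma \ref{lem:modules}, the module structures which $K=\fc\cap\fc'$ inherits from $\fc$ and from $\fc'$ agree. Put $N=N(L)$.

\emph{Step 1: extension of scalars.} The action of $B$ makes $R\otimes B$ a Lie--Rinehart algebra, and $N(\fc')$ is an ideal in it. The quotient $B_1=(R\otimes B)/N(\fc')$ has Lie--Rinehart morphisms
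\[
p_1:B_1\to R\otimes L,\quad f\otimes b\mapsto f\otimes pb,\qquad\qquad p'_1:B_1\to L',\quad f\otimes b\mapsto f\,p'b.
\]
The map $p_1$ is surjective with kernel $\fc'$. Moreover $p'_1|_{\fc'}=\delta'$, and $[y,c']=D_{p'_1y}c'$ for $y\in B_1$.

\emph{Step 2: lifting $[N,N]$.} Consider the ideals
\[
\widetilde N=p_1^{-1}(N),\qquad Y=p_1^{-1}[N,N]\cap\ker p'_1,\qquad Y_0=[\widetilde N,Y].
\]
They are $R$-submodules with zero anchor. By \eqref{eq:z} and Lemma \ref{lem:N}, the map $R\otimes L\to\fa'$ induced by $\Phi$ kills $[N,N]$ and sends $\varepsilon$ to $z$. So any lift to $B_1$ of an element of $[N,N]$ is mapped into $\delta'\fc'$ by $p_1'$. It follows that $Y\to[N,N]$ is surjective, with kernel $K$.

The element $f\otimes b$ acts on $K$ as $fD_{pb}=D_{f\,pb}$, because the two module structures agree. Hence $\widetilde N$ commutes with $K$. If $\tilde\varepsilon\in\widetilde N$ lifts $\varepsilon$, then $\widehat N=Y\oplus R\tilde\varepsilon$ is therefore a central extension of $N$ by $K$. Since $\widetilde N=\widehat N+\fc'$ and $[\fc',Y]=0$, we have $Y_0=[\widehat N,\widehat N]$. By Theorem \ref{thm:central}, $p_1$ maps $Y_0$ isomorphically onto $[N,N]$. Consequently $B_2=B_1/Y_0$ is an extension
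\[
0\to\fc'\to B_2\to(R\otimes L)/[N,N]\to0,
\]
and $p'_1$ descends to $B_2$.

\emph{Step 3: the linear butterfly.} By Lemma \ref{lem:N}, the map $j(X)=1\otimes X-(\dv X)\varepsilon$ is a Lie--Rinehart morphism $L\to(R\otimes L)/[N,N]$. It is a section of the multiplication map. Let $B_3\subseteq B_2$ be the preimage of $j(L)$. This is an extension of $L$ by $\fc'$, with projection $p_3$, and $p_1'$ induces a morphism $p'_3:B_3\to L'$.

For $c\in\fc$, let $\iota c$ be the class of $1\otimes c$. It lies in $B_3$ because $\dv\delta c=0$. We have $p_3\iota=\delta$ and $p'_3\iota=0$. The algebra $R\otimes B$ acts on its ideal $R\otimes\fc$ through $R\otimes L$. The equality $N(\fc)=N\cdot N(\fc)$ shows first that the image of $N(\fc)$ in $B_1$ lies in $Y$, and then that it lies in $[\widetilde N,Y]=Y_0$. Therefore $\iota$ is $R$-linear, and $[y,\iota c]=\iota D_{p_3y}c$ for $y\in B_3$.

It remains to check that $0\to\fc\to B_3\to L'\to0$ is exact. On $K$ the map $\iota$ is the inclusion $K\subseteq\fc'$, so $\iota$ is injective. The class of $p'_3y$ in $\fa'$ is $\Psi[p_3y]$, where $\Psi(a)=\Phi(a)-(\dv a)z$. The map $\Psi$ agrees with $\Phi$ on the kernel of the anchor and on the quotient by this kernel, so it is bijective. Since the image of $p'_3$ contains $\delta'\fc'$, the map $p_3'$ is surjective. Finally, if $p'_3y=0$, then $p_3y=\delta c$ for some $c$, and $y-\iota c\in\ker\delta'=\iota(K)$.
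\end{proof}

\begin{remark}
Properness entered only through Lemma \ref{lem:proper}. The theorem thus holds over arbitrary Lie groupoids whenever $L,L'$ have rank at least two and $L$ has a divergence. Note also that the linear equivalence induces $\Psi$ rather than $\Phi$, so it may differ from the equivalence we started with.
\end{remark}

\section{The converse of Morita invariance}\label{sec:converse}

\begin{definition}
A Lie groupoid is \textbf{free in codimension two} if it is proper, its isotropy groups are finite, and each non-trivial isotropy element acts on the normal space to its orbit with a fixed subspace of codimension at least three.
\end{definition}

These are the groupoids which present effective orbifolds with singular locus of codimension at least three. They include all submersion groupoids.

\begin{theorem}\label{thm:geometric}
Let $\V$ and $\V'$ be $\la$-groupoids over Lie groupoids which are free in codimension two. If $C^\bullet_{mult}(\V)$ and $C^\bullet_{mult}(\V')$ are linearly equivalent, then $\V$ and $\V'$ are Morita equivalent.
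\end{theorem}

The proof occupies the next two subsections. We fix an identification $R=R'$ and a linear butterfly $B$.

\subsection{The Lie algebroid of a linear butterfly}

The orbit space $M/\G$ carries a proper function in $R$, so its points are the characters of $R$. The identification $R=R'$ therefore comes from a diffeomorphism of orbit spaces. By a theorem of Strub \cite{Strub} (see also \cite{Losik,Sch}), a germ of diffeomorphism between quotients of vector spaces by finite linear groups lifts to a germ of diffeomorphism of the vector spaces. So we have an isomorphism of effective orbifolds, and it is induced by a Morita equivalence between $\G$ and $\G'$ \cite[Chapter 5]{MM}. Let
\[
M\xleftarrow{\ \pi\ }Z\xrightarrow{\ \pi'\ }M'
\]
be the corresponding principal bibundle. As the isotropy groups are finite, $(\pi,\pi')$ is an immersion. Over the dense set of non-singular orbits, $Z$ is the fibre product of $M$ and $M'$ over the orbit space.

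For $b\in B$, the vector fields defined by $pb$ on $M$ and by $p'b$ on $M'$ agree on $R$. The pair is tangent to $Z$ over the non-singular orbits, hence everywhere. In this way $B$ acts on $Z$ by vector fields. The action is $R$-linear, it is $C^\infty(M)$-linear on $\fc$, and it is $C^\infty(M')$-linear on $\fc'$.

Let $Y\to Z$ be a submersion and let $O\subseteq Y$ be open. We call a map $\alpha:B\to C^\infty(O)$ \textbf{admissible} if it has the same three linearity properties. In what follows we omit pullbacks of vector bundles from the notation.

\begin{proposition}\label{prop:F}
There is a Lie algebroid $F\to Z$ and a Lie algebra morphism $B\to\Gamma(F)$ with the following properties.
\begin{enumerate}
\item For every submersion $Y\to Z$, evaluation identifies sections of $F^*$ over $O\subseteq Y$ with admissible maps. The sections $b\in B$ span $F$ over an open dense subset of $Z$.
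\item There are exact sequences $0\to C'\to F\to E\to0$ and $0\to C\to F\to E'\to0$, compatible with the inclusions of $\fc',\fc$ in $B$ and with $p,p'$.
\item The maps $F\to E$ and $F\to E'$ are Lie algebroid morphisms over $\pi$ and $\pi'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Admissible maps form a sheaf $\mathcal A_Y$ of $C^\infty_Y$-modules. Composition with $p$ and restriction to $\fc'$ give a sequence of sheaves on $Y$
\[
0\to E^*\to\mathcal A_Y\to C'^*\to0.
\]
It is exact at the first two terms by Proposition \ref{prop:extension}(1). To see that it is exact at the third, push $B$ out along the map $\fc'\to C^\infty(O)$ given by a local section of $C'^*$, and apply Proposition \ref{prop:extension}(2). So $\mathcal A_Z$ is the sheaf of sections of a vector bundle $F^*$, and by the five lemma $\mathcal A_Y$ is that of its pullback. Each $b\in B$ defines a section of $F$. No non-zero local section of $F^*$ annihilates all of them, so they span $F$ wherever the dimension of their span is locally constant. This proves 1, and by symmetry 2.

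For $h\in C^\infty(O)$, with $O\subseteq Z$, the map $dh:b\mapsto b(h)$ is admissible. This defines an anchor $F\to TZ$. For admissible $\alpha$, put
\[
d\alpha(b_1,b_2)=b_1(\alpha b_2)-b_2(\alpha b_1)-\alpha[b_1,b_2].
\]
This is alternating and $R$-bilinear. For $c\in\fc$ and $h\in C^\infty(M)$ we have $[b,hc]=h[b,c]+b(h)c$, so $d\alpha(b,hc)=h\,d\alpha(b,c)$. The same holds for $\fc'$. Thus $d\alpha$ is admissible in each argument, and it is a section of $\Lambda^2F^*$.

Since $d(h\alpha)=dh\wedge\alpha+h\,d\alpha$, the operator $d$ defines a skew bracket on $\Gamma(F)$ which satisfies the Leibniz rule and extends the bracket of $B$. The failure of the anchor to preserve brackets is a tensor which vanishes on $B$, so it is zero by 1. The same then holds for the Jacobiator. Finally, pullback along $F\to E$ or $F\to E'$ commutes with $d$ on functions and on $1$-forms, as one sees by evaluating on $B$. This proves 3.
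\end{proof}

\subsection{The Morita equivalence}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
The bibundle identifies $Z\times_M\G\times_MZ$ with $Z\times_{M'}\G'\times_{M'}Z$. Call this groupoid $\cH\rr Z$. Consider the pullback groupoids
\[
\W=F\times_E\V\times_EF\rr F,\qquad\W'=F\times_{E'}\V'\times_{E'}F\rr F.
\]
They are transverse fibre products of Lie algebroids \cite{BCdH}, and hence $\la$-groupoids over $\cH$. As $F\to E$ and $F\to E'$ are surjective submersions, the projections $\W\to\V$ and $\W'\to\V'$ are $\la$-Morita maps. It suffices to show that $\W\cong\W'$.

Put $\fd=\fc\times\fc'$. For $d=(c,c')\in\fd$, put $\bar d=c+c'\in B$. Define sections of $\W$ by
\[
w(d,b)=\big((b+\bar d)\circ t,\ pb+c^r,\ b\circ s\big),
\]
and sections $w'(d,b)$ of $\W'$ in the same way, with middle entry $p'b+c'^{\,r}$. Each entry is a Lie algebra morphism on $\fd\rtimes B$, so $w$ and $w'$ are Lie algebra morphisms. Since $pb$ is multiplicative, we also have
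\begin{equation}\label{eq:w}
\begin{gathered}
\tilde s\circ w(d,b)=b\circ s,\qquad\tilde t\circ w(d,b)=(b+\bar d)\circ t,\\
w(d_1,b+\bar d_2)(h_1)\cdot w(d_2,b)(h_2)=w(d_1+d_2,b)(h_1h_2),
\end{gathered}
\end{equation}
and the same identities hold for $w'$.

Let $O\subseteq\cH$ be open. Call a map $\fd\to C^\infty(O)$ $t$-linear, or $s$-linear, if it is $C^\infty(M)$-linear on $\fc$ and $C^\infty(M')$-linear on $\fc'$ when functions are pulled back through $t$, or through $s$. To a section $\eta$ of $\W^*$ over $O$ we attach the maps $\alpha(b)=\eta(w(0,b))$ and $\gamma(d)=\eta(w(d,0))$. Since $w(-d,\bar d)=(0,-c^l,\bar d\circ s)$, they satisfy:
\begin{equation}\label{eq:pairs}
\text{$\alpha$ is $R$-linear,\quad $\gamma$ is $t$-linear,\quad $d\mapsto\alpha(\bar d)-\gamma(d)$ is $s$-linear.}
\end{equation}
We claim that every pair satisfying \eqref{eq:pairs} comes from a unique $\eta$. By Proposition \ref{prop:F}(2), the sections $w(d,0)$ identify $\ker\tilde s\subseteq\W$ with $t^*(C\oplus C')$. So every $t$-linear $\gamma$ occurs, and $\gamma=0$ exactly when $\eta$ is a section of $s^*F^*$. For $\gamma=0$, condition \eqref{eq:pairs} says that $\alpha$ is admissible for the submersion $s:\cH\to Z$. The claim now follows from Proposition \ref{prop:F}(1).

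Condition \eqref{eq:pairs} is symmetric in $\V$ and $\V'$. Hence there is a vector bundle isomorphism $\Upsilon:\W\to\W'$ over $\cH$ with $\Upsilon\circ w=w'$. Let $Z_0\subseteq Z$ be the open dense set over which $B$ spans $F$. Every arrow of $\W$ with source over $Z_0$ is a value of some $w(d,b)$. Every composable pair whose product has source over $Z_0$ is of the form shown in \eqref{eq:w}. By density, $\Upsilon$ is a groupoid morphism over the identity of $F$. It preserves anchors, because $(t,s):\cH\to Z\times Z$ is an immersion. Its failure to preserve brackets is then a tensor, which vanishes on the sections $w(d,b)$ and so is zero. Thus $\Upsilon$ is an isomorphism of $\la$-groupoids.
\end{proof}

\subsection{The main theorem}

Combining Proposition \ref{prop:easy} with Theorems \ref{thm:linear} and \ref{thm:geometric}, we obtain the following.

\begin{theorem}\label{thm:main}
Let $\V$ and $\V'$ be $\la$-groupoids of transverse rank at least two, over Lie groupoids which are free in codimension two. Then $\V$ and $\V'$ are Morita equivalent if and only if $C^\bullet_{mult}(\V)$ and $C^\bullet_{mult}(\V')$ are isomorphic in the derived category of Lie 2-algebras.
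\end{theorem}

\section{Applications}\label{sec:applications}

\subsection{Vector fields on gerbes}

An $S^1$-gerbe over a manifold $X$ is presented by a central $S^1$-extension $\G$ of the groupoid of a surjective submersion $q:M\to X$. Let $DD(\G)\in H^3(X;\R)$ be its real Dixmier--Douady class. The Lie 2-algebra $L_\G=C^\bullet_{mult}(T\G)$ is described in \cite{Col,DK,KV}. Theorem \ref{thm:linear} tells us exactly how much of the gerbe it remembers.

\begin{corollary}
Let $\G,\G'$ present $S^1$-gerbes over connected manifolds $X,X'$ of dimension at least two. Then $L_\G\cong L_{\G'}$ in the derived category if and only if $\varphi^*DD(\G')=\lambda\,DD(\G)$ for some diffeomorphism $\varphi:X\to X'$ and some $\lambda\in\R^\times$.
\end{corollary}

\begin{proof}
We recall the description. Choose a multiplicative connection on $\G$, with curvature $t^*\beta-s^*\beta$. Then $d\beta=q^*H$, where $H$ represents a universal non-zero multiple of $DD(\G)$. A multiplicative vector field is the horizontal lift $\widetilde Y$ of a $q$-projectable vector field $Y$, plus $t^*u-s^*u$ times the generator of the circle action, for some $u\in C^\infty(M)$. Core sections are pairs $(v,u)$ with $v$ vertical for $q$, and $D_{\widetilde Y}(v,u)=([Y,v],Yu-\beta(Y,v))$. So the transverse rank is $\dim X$, and $\fa=\mathfrak X(X)$, $K=C^\infty(X)$. For the section given by a connection on $q$, formula \eqref{eq:postnikov} yields $-H$.

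A derived isomorphism gives a linear equivalence, by Theorem \ref{thm:linear}. This induces a diffeomorphism $\varphi$, and on $K$ it induces the transport of functions by $\varphi$ followed by an automorphism of the $\mathfrak X(X')$-module $C^\infty(X')$. Such an automorphism is a non-zero constant, and naturality of the Postnikov class gives the stated condition. The converse follows from the classification recalled in Section \ref{subsec:butterflies}.
\end{proof}

\subsection{Sharpness of the hypotheses}

\begin{example}(Rank one)\label{ex:circle}
Let $G=SL_2(\R)$, with Lie algebra $\fg$ and Killing form $\kappa$, and put $h(\xi,\eta,\zeta)=\kappa(\xi,[\eta,\zeta])$. As $H^3(G;\R)=0$, the left invariant form $h$ has a primitive $\beta_0\in\Omega^2(G)$. Let the generator of $\Z$ translate $\R$ by $1$ and exchange the two factors of $\fg\times\fg$ and of $G\times G$. The transitive Lie algebroid $A=(T\R\times\fg\times\fg)/\Z$ over the circle acts on the fibre bundle $M=(\R\times G\times G)/\Z$, with $\fg$ acting by left invariant vector fields. Let $\Lambda$ be the flat M\"obius line bundle. With subscripts indicating the factor, $H=h_2-h_1$ is a $\Lambda$-valued cocycle on $A$. On $A\ltimes M$ it is the differential of $\beta=(\beta_0)_2-(\beta_0)_1$.

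Let $\G=M\times_{S^1}M$. For $\lambda\in\{0,1\}$, let $\V_\lambda$ be the abelian extension of $A\ltimes\G$ by $\Lambda$ with cocycle $\lambda(t^*\beta-s^*\beta)$. Addition in $\Lambda$ makes $\V_\lambda\rr A\ltimes M$ an $\la$-groupoid over $\G$, of transverse rank one. (This is a geometric form of a construction of Wagemann \cite{Wag}.) Its multiplicative sections are the pairs $(a,t^*u-s^*u)$, with $a\in\Gamma(A)$ and $u$ a section of $\Lambda$ over $M$. So $\fa=\Gamma(A)$, $K=\Gamma(\Lambda)$, and \eqref{eq:postnikov} gives $k=\lambda[H]$. The restriction of $H$ to the isotropy algebra $\fg\times\fg$ is not exact. Hence the crossed modules of $\V_0$ and $\V_1$ are not linearly equivalent, and $\V_0$ and $\V_1$ are not Morita equivalent.

However, $H$ is a Chevalley--Eilenberg coboundary. A section of $A$ consists of a $1$-periodic vector field on $\R$ and a $2$-periodic map $\xi:\R\to\fg$. Sections of $\Lambda$ are functions with $f(\theta+1)=-f(\theta)$. In these terms $H=h(\theta+1)-h(\theta)$. For a $2$-periodic $1$-form $\alpha$ put
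\[
I(\alpha)(\theta)=\frac12\Big(\int_\theta^{\theta+1}\alpha-\int_{\theta-1}^{\theta}\alpha\Big).
\]
Then $I$ takes values in $\Gamma(\Lambda)$, commutes with $1$-periodic vector fields, and satisfies $I(df)(\theta)=f(\theta+1)-f(\theta)$ for $2$-periodic $f$. The Kac--Moody cochain $\varpi(\xi,\eta)=\kappa(\xi,d\eta)-\kappa(\eta,d\xi)$ is invariant under vector fields, and its Chevalley--Eilenberg differential is
\[
-\textstyle\sum_{cyc}\varpi([\xi,\eta],\zeta)=d\big(h(\xi,\eta,\zeta)\big).
\]
So $H$ is the differential of $I\circ\varpi$, and the two Lie 2-algebras are isomorphic in the derived category.
\end{example}

\begin{example}(Codimension two)\label{ex:codim}
Let $\Z_2$ act on $M=\R^2\times\R^2$ by $(u,v,z)\mapsto(-u,-v,z)$, and let $T\subseteq TM$ be the bundle of $z$-directions. Let $\partial:K_1\to K_0$ be an equivariant map of trivial vector bundles which does not depend on $z$. It defines an $\la$-groupoid over $\Z_2\ltimes M$, of transverse rank two, whose crossed module is $\Gamma(K_1)^{\Z_2}\to\Gamma(T\ltimes K_0)^{\Z_2}$.

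Let $\R_-$ be the sign representation. Let $\V$ be defined by $\R_-\to\R^2$, $f\mapsto(uf,vf)$, and let $\V'$ be defined by $0\to\R_-$. By Hadamard's lemma the sequence
\[
0\to C^\infty_{odd}(M)\xrightarrow{(u,v)}C^\infty_{even}(M)^2\xrightarrow{(a,b)\mapsto va-ub}C^\infty_{odd}(M)\to0
\]
is exact; it is a smooth version of an almost split sequence of \cite{Aus}. So there is a linear quasi-isomorphism $C^\bullet_{mult}(\V)\to C^\bullet_{mult}(\V')$. But $\V'$ is an \'etale groupoid, whereas $\V$ has isotropy groups of positive dimension over $u=v=0$. They are not Morita equivalent.
\end{example}

\begin{example}(A non-proper base)\label{ex:nonproper}
Let $M=\R^3\times\R^2\times\R^2$, with coordinates $(x,y,z)$. The vector field $\zeta=\sum x_i\partial_{x_i}-\sum y_j\partial_{y_j}$ has Euclidean divergence $1$. Let $\G=\R\ltimes M$ be the groupoid of its flow, with time coordinate $\vartheta:\G\to\R$. For $\lambda\in\{0,1\}$, consider the $\la$-groupoid $\V_\lambda=T\G\oplus\R\rr TM\oplus\R$ with
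\[
\tilde s(v,u)=(Ts\,v,u),\qquad\tilde t(v,u)=(Tt\,v,u+\lambda\,d\vartheta(v)).
\]
The $z$-directions show that $L$ has rank at least two. A multiplicative section is a pair $(X,u)$, where $X$ is a multiplicative vector field, covering $X_M$, and $u\in C^\infty(M)$ satisfies $t^*u-s^*u=\lambda X(\vartheta)$. Core sections are functions $c$, and $\delta c=(c^r-c^l,\lambda c)$.

Put $j(X)=\dv X_M+D_X(1)$. This is a Lie algebra cocycle, and $j(c^r-c^l)=c$. The divergences of $X$ for the volume forms $d\vartheta\wedge s^*\mathrm{vol}$ and $d\vartheta\wedge t^*\mathrm{vol}$ are $s^*\dv X_M-t^*D_X(1)$ and $t^*\dv X_M-s^*D_X(1)$. The second form is $e^\vartheta$ times the first, so $t^*j(X)-s^*j(X)=X(\vartheta)$. Therefore $(X,u)\mapsto(X,u+j(X))$ defines an \emph{isomorphism} of Lie 2-algebras $C^\bullet_{mult}(\V_0)\to C^\bullet_{mult}(\V_1)$.

There is no linear equivalence. If $X_M$ kills the invariants $x_iy_j$ and $z_k$, then $X_M=c\zeta$ by Hadamard's lemma, and so $X=c^r-c^l$. For both values of $\lambda$, the kernel of the anchor in $\fa$ is thus the free module generated by $e=[(0,1)]$. For $\lambda=0$ it is a direct summand. For $\lambda=1$ we have $e=-[(\zeta,0)]$, where invariant vector fields on $M$ are regarded as multiplicative vector fields killing $\vartheta$. Let $\ell:\fa\to R$ be $R$-linear. The relation $(x_ky_1)\,x_i\partial_{x_i}=(x_iy_1)\,x_k\partial_{x_i}$, with $k\neq i$, shows that $\ell(x_i\partial_{x_i})$ vanishes where $x_i=0$. Likewise $\ell(y_j\partial_{y_j})$ vanishes where $y_j=0$. So $\ell(e)$ vanishes at the origin, and $Re$ is not a direct summand.
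\end{example}

\appendix

\section{Appendix}

\subsection{Linear algebra in rank two}

We use the notation of the proof of Lemma \ref{lem:deep}.

\begin{lemma}\label{lem:linalg}
The images of the operators $\theta_{x,c}$ span $\Theta_m$ for every $m$. Moreover, the sequence
\[
\Lambda^2_S\Omega\otimes_S\Sym^3_SQ\longrightarrow\Omega\otimes_S\Sym_S^2Q\longrightarrow Q\longrightarrow0
\]
is exact, where $dx\wedge dy\otimes w\mapsto dy\otimes\iota_xw-dx\otimes\iota_yw$ and $dx\otimes w\mapsto\iota_xw$.
\end{lemma}

\begin{proof}
Both statements concern $S$-modules, so we may localise at a maximal ideal. There are then $x_1,x_2$ and $c_1,c_2$ with $c_i(x_j)=\delta_{ij}$. Let $U$ and $U^*$ be the real spans of the $c_i$ and of the $dx_j$. Then $Q=(S\otimes U)\oplus Q'$ and $\Omega=(S\otimes U^*)\oplus\Omega'$, where $Q'$ and $\Omega'$ are the annihilators of $U^*$ and $U$.

The operators $\theta_{x_j,c_i}$ define an action of $\mathfrak{gl}(U)$. Under it $\Theta_m$ is a direct sum of modules $\Sym^kU^*\otimes U^{\otimes l}\otimes\det U$. The identity matrix acts on such a module by $l-k+2$. If this number is zero there is no $\mathfrak{sl}_2$-invariant vector, because the highest weights of $U^{\otimes l}$ are at most $l<k$. So $\mathfrak{gl}(U)\cdot\Theta_m=\Theta_m$.

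The sequence is part of the Koszul complex $\Lambda_S\Omega\otimes_S\Sym_SQ$. This complex is the tensor product over $\R$ of $\Lambda U^*\otimes\Sym U$ and the corresponding complex for $(\Omega',Q')$. By the polynomial Poincar\'e lemma, the first factor has homology only in exterior degree two. By the K\"unneth formula, the product has no homology in exterior degrees zero and one.
\end{proof}

\subsection{Linear functionals on multiplicative sections}

The algebraic core of the next proposition is a depth argument familiar from the theory of quotient singularities, compare \cite{Aus}.

\begin{proposition}\label{prop:extension}
Let $\V$ be a $\vb$-groupoid over a groupoid $\G\rr M$ which is free in codimension two, and let $\pi:Y\to M$ be a submersion. Each $y\in Y$ has a neighbourhood such that the following hold for all of its open subsets $O$, with $\cO=C^\infty(O)$.
\begin{enumerate}
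\item If $\alpha:L\to\cO$ is $R$-linear and $\alpha\circ\delta$ is $C^\infty(M)$-linear, then $\alpha$ is the pairing with a unique section of $\pi^*E^*$ over $O$.
\item Let $0\to\cO\to B\to L\to0$ be an exact sequence of $R$-modules, and let $\iota:\fc\to B$ be an $R$-linear lift of $\delta$. Then there is an $R$-linear retraction $\alpha:B\to\cO$ such that $\alpha\circ\iota$ is $C^\infty(M)$-linear.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L^\bullet$ be the complex $\fc\to L$, with $L$ in degree zero. Let $\mathcal E^\bullet$ be the complex of sections of $\pi^*C\to\pi^*E$ over $O$. Evaluation $L^\bullet\to\mathcal E^\bullet$ induces maps
\begin{equation}\label{eq:ext}
H^i\Hom_{\cO}(\mathcal E^\bullet,\cO)\longrightarrow\Ext^i_R(L^\bullet,\cO).
\end{equation}
The $C^\infty(M)$-linear maps $\fc\to\cO$ are the sections of $\pi^*C^*$, and $\Ext^1_R(L^\bullet,\cO)$ classifies the pairs $(B,\iota)$ in 2. So it suffices to show that \eqref{eq:ext} is bijective for $i=0,1$. This assertion is unaffected by quasi-isomorphisms of $L^\bullet$, homotopy equivalences of $\mathcal E^\bullet$, and homotopies of the evaluation map.

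\emph{Reduction to a linear action.} Choose a slice $U\cong\R^n$ centred at $\pi(y)$, with $\G|_U=G\ltimes U$ for a linear action of the finite isotropy group $G$ \cite{MM}. Choose $\chi\in R$ supported in the saturation of $U$ and equal to $1$ near $\pi(y)$. For small $O$, inverting $\chi$ does not change $\Ext_R(-,\cO)$, so we may replace $M$ by this saturation. Restriction of $L^\bullet$ to $U$ is then a quasi-isomorphism, by \cite[Proposition 5.4]{OW}.

Near $y$ there is a smooth family of arrows $g$ with $t\circ g=\pi$, such that $\pi_0=s\circ g$ is a submersion to $U$. Choose a horizontal lift of $\V$. Its quasi-action along $g$ is a homotopy equivalence $\pi_0^*(C\to E)\to\pi^*(C\to E)$. The map which sends $X\in L$ to the core component of $X\circ g$ is an $R$-linear homotopy between the two evaluation maps. We may therefore assume that $\G=G\ltimes U$.

\emph{Reduction to equivariant bundles.} For $x\in U$, pull $\V$ back to the pair groupoid of the set $G$ along $(\gamma_1,\gamma_2)\mapsto(\gamma_1\gamma_2^{-1},\gamma_2x)$. Let $C_{0,x}\to E_{0,x}$ be the complex of multiplicative sections of this pullback. These finite dimensional complexes form a complex $C_0\to E_0$ of $G$-equivariant vector bundles over $U$, whose complex of invariant sections is $L^\bullet$. Evaluation at $1\in G$ is a fibrewise quasi-isomorphism onto $C\to E$, hence a homotopy equivalence of complexes of vector bundles. Equivariant bundles over $U$ are of the form $U\times W$, with $W$ a representation. By the long exact sequence for $\Ext$, it remains to show, for $\cM=C^\infty(U,W)^G$, that
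\begin{equation}\label{eq:hartogs}
\Hom_R(\cM,\cO)=\cO\otimes W^*,\qquad\Ext^1_R(\cM,\cO)=0.
\end{equation}

\emph{Polynomial covariants.} Put $S=\R[U]$, $S_0=S^G$ and $\cM_0=(S\otimes W)^G$. Let $P_\bullet\to\cM_0$ be a resolution by finitely generated free $S_0$-modules. By Galois descent, the complex
\[
\cdots\to S\otimes_{S_0}P_1\to S\otimes_{S_0}P_0\to S\otimes W\to0
\]
is exact away from the fixed subschemes of the non-trivial elements of $G$. Its homology modules are supported in codimension at least three, so $\Ext^i_S(-,S)$ vanishes on them for $i\leq2$. Consequently the dual sequence
\[
0\to S\otimes W^*\to\Hom_{S_0}(P_0,S)\to\Hom_{S_0}(P_1,S)\to\Hom_{S_0}(P_2,S)
\]
is exact. It stays exact after tensoring over $S$ with $\cO$. On germs this is Malgrange's theorem that smooth germs are flat over analytic germs \cite[Chapter VI]{Mal}, which applies because $\pi$ is a submersion, and one passes to $O$ by a partition of unity. Hence $\Hom_{S_0}(\cM_0,\cO)=\cO\otimes W^*$ and $\Ext^1_{S_0}(\cM_0,\cO)=0$.

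\emph{Smooth covariants.} Polynomial covariants generate $\cM$ over $R$ \cite{Poe}. This gives the first half of \eqref{eq:hartogs}. The kernel of the surjection $R\otimes_{S_0}\cM_0\to\cM$ is $S_0$-torsion. Indeed, some non-zero element of $S_0$ multiplies $\cM_0$ into a free submodule, whose basis is generically independent in $W$ and hence independent over $R$.

Now let $0\to\cO\to B\to\cM\to0$ be an extension of $R$-modules. The inclusion $\cM_0\to\cM$ lifts $S_0$-linearly to $B$, and the lift extends to $R\otimes_{S_0}\cM_0$. It maps the torsion kernel into $\cO$, which is torsion free. So it descends to a splitting $\cM\to B$, and the second half of \eqref{eq:hartogs} follows.
\end{proof}

\end{document}
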